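\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{game}{Game}

\def\calG{\mathcal{G}} \def\calX{\mathcal{X}}
\def\xx{\mathbf{x}} \def\yy{\mathbf{y}} \def\kk{\mathbf{k}}
\def\bA{\mathbf{A}} \def\E{\mathbb{E}}
\def\pay{\mathsf{payoff}} \def\anonymous{\textsc{Anonymous}}

\begin{document}

\title{A Short Proof that Anonymous Games are PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Durfee and Orfanou that computing a Nash
equilibrium of an anonymous game to exponentially small error is PPAD-complete.
The proof works for four or more pure strategies. Its new ingredient is a zero-sum game
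that fixes the players' probabilities, and whose analysis consists of adding up
$n$ inequalities.
\end{abstract}

\section{Introduction}

Nash equilibria always exist \cite{Nash}, but finding one is PPAD-complete already for
two players \cite{DGP,CDT}. One may hope to do better in games with a lot of symmetry.
In an \emph{anonymous game}, a player cares about her own strategy and about how many
of her opponents choose each strategy, but not about who they are. If the number of
strategies is a constant, such a game can be written down in size polynomial in the
number $n$ of players.

Write $(\alpha,c)$-\anonymous\ for the following problem: given an $n$-player anonymous
game with $\alpha$ pure strategies and payoffs in $[0,1]$, output a
$2^{-n^c}$-approximate Nash equilibrium. Chen, Durfee and Orfanou \cite{CDO} proved that
it is PPAD-complete for all $\alpha\ge7$ and $c>0$. We give a much shorter proof, which
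covers a slightly larger range.

\begin{theorem}\label{thm:main}
$(\alpha,c)$-\anonymous\ is PPAD-complete whenever $\alpha\ge4$ and $c>0$.
\end{theorem}

We quote two results, neither of which concerns anonymous games: the hardness of
polymatrix games (Theorem~\ref{thm:poly}) and the PPAD membership of approximate Brouwer
fixed points (Theorem~\ref{thm:EY}). The original proof rests on the same two
foundations. Everything else is proved here.

\subsection{Related Work}\label{sec:work}

For a fixed number of strategies, Daskalakis and Papadimitriou gave a polynomial-time
approximation scheme for anonymous games (see \cite{DP}). Inverse-polynomial error can be
reached in quasipolynomial time \cite{DDKT,DKS}, and error $n^{-1+\delta}$ in polynomial
time for each fixed $\delta>0$ \cite{CDS}.

The hardness proof of \cite{CDO} has two main parts. A \emph{radix game} with two auxiliary
players forces player $i$ to put probability about $2^{-ni}$ on a pair of duplicate
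strategies. An \emph{estimation lemma} then uses these separated scales to recover, from
the distribution of the counts, how each player divides that probability. Cheng,
Diakonikolas and Stewart \cite{CDS} observed that five strategies suffice for this
construction.

The closest recent work is by Liu \cite{Liu}, who proves PPAD-completeness for \emph{two}
strategies. That result is stronger than Theorem~\ref{thm:main}, and we do not reprove it.
Its proof passes from \textsc{Pure-Circuit} to a system of quadratic equations, and then
uses control players at separated scales and an induction showing that the relevant players
mix. Liu also gives a three-strategy reduction, which yields FIXP-completeness of exact
equilibria. There the players are given distinct total probabilities on two of the
strategies, and their individual values are read off by evaluating a generating polynomial
at its roots. The totals are enforced through a system of product equations, whose analysis
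is a global calibration theorem based on Fekete points. Both \cite{CDO} and \cite{Liu}
analyze well-supported equilibria and convert approximate equilibria to these afterwards.

\subsection{Anonymous Games and Polymatrix Games}\label{sec:pre}

\begin{definition}
An \emph{anonymous game} has players $[n]$ and a common set of $\alpha$ pure strategies.
Let $K$ be the set of \emph{histograms}, the vectors in $\mathbb{Z}_{\ge0}^\alpha$ with sum
$n-1$. Player $i$ receives $\pay_i(b,\kk)$ if she plays $b$ and the histogram of her
opponents' strategies is $\kk\in K$. The input lists all these payoffs as rational numbers.
\end{definition}

A mixed profile is written $\calX=(\xx_1,\dots,\xx_n)$, where $x_{i,b}$ is the probability
that player $i$ plays $b$. Her expected payoff is $u_i(\calX)$, and it is $u_i(b,\calX)$ if
she switches to $b$. We write $\E_{\calX,i}$ for the expectation over the histogram $\kk$
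of her opponents; it does not depend on $\xx_i$. The profile is an
\emph{$\epsilon$-approximate Nash equilibrium} if no player gains more than $\epsilon$ by
changing her mixed strategy.

The next fact follows by changing one player's strategy at a time.

\begin{fact}\label{fact:tv}
Let $f$ map pure profiles into an interval of length $L$. Then the expectations of $f$
under $\calX$ and $\calX'$ differ by at most $L\sum_i\frac12\|\xx_i-\xx_i'\|_1$.
\end{fact}

In a two-strategy \emph{polymatrix game}, each of $n\ge2$ players chooses $0$ or $1$, and
her payoff is a sum of payoffs from pairwise games with the others. We assume that this sum
always lies in $[0,1]$. If player $j$ plays $1$ with probability $y_j$, then the advantage
of $1$ over $0$ for player $i$ is an affine function
\[
g_i(\yy)=A_{i,0}+\sum_{j\ne i}A_{i,j}\,y_j .
\]
As $|g_i|\le1$ on $[0,1]^n$, every coefficient has absolute value at most $2$. We identify
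the game with its array $\bA$ of coefficients. A vector $\yy\in[0,1]^n$ is a
$\delta$-approximate Nash equilibrium of $\bA$ exactly when
\begin{equation}\label{eq:poly}
(w-y_i)\,g_i(\yy)\le\delta\qquad\text{for all $i\in[n]$ and $w\in[0,1]$.}
\end{equation}

\begin{theorem}[\cite{DFHM}]\label{thm:poly}
It is PPAD-hard to find a $(1/20)$-approximate Nash equilibrium of a two-strategy polymatrix
game with payoffs in $[0,1]$.
\end{theorem}

The constant is immaterial. Our reduction returns a $(2n)^{-2n}$-approximate equilibrium,
so a much weaker form of this theorem would do.

\subsection{Our Approach and Techniques}

We keep the plan of \cite{CDO}, which in turn adapts the generalized matching pennies of
\cite{DGP,CDT}. A base game forces player $i$ to put a prescribed total probability $t_i$ on
two duplicate strategies $0$ and $1$. The number $t_i$ identifies her, and the way she
divides it represents $y_i$. A small perturbation of the payoffs then makes the players
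simulate $\bA$. To read the $y_i$ from the histogram we use Liu's root evaluation
\cite{Liu}, which takes a few lines and needs only that the $t_i$ are distinct. The
remaining difficulty is to enforce the $t_i$, and this is where our proof is new.

\emph{We let every player bet on whether her opponents, taken together, are above or below
their targets.} The bets are arranged so that the game is zero-sum. A player can always
secure a nonnegative payoff, and a positive one if her opponents' total is off target.
Since the payoffs add up to zero, every player's opponents must be on target in total.
\emph{Each player leaves out a different person, namely herself,} so these are $n$
independent linear equations, and they put every individual on target. Adding up the
players' equilibrium conditions is a familiar step in the study of zero-sum polymatrix
games (e.g., \cite{CD}).

This argument replaces the radix game of \cite{CDO} and the calibration theorem of
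\cite{Liu}. It has no auxiliary players, no separated scales and no case analysis of
supports. It also applies directly to approximate equilibria, so well-supported equilibria
are never needed.

\subsection{Organization}

Section~\ref{sec:base} introduces the base game. Section~\ref{sec:red} gives the reduction,
using an estimation lemma that is proved in Section~\ref{sec:est}. Section~\ref{sec:mem}
shows membership in PPAD, and Section~\ref{sec:open} closes with two questions.

\section{Betting Game}\label{sec:base}

Fix $n\ge2$. The pure strategies are $\{0,1,+,-\}$, and histograms are written
$\kk=(k_0,k_1,k_+,k_-)$. Player $i$ has the \emph{target} $t_i=i/(2n)\le1/2$. Given a mixed
profile $\calX$, let
\[
a_i=x_{i,0}+x_{i,1},\qquad e_i=a_i-t_i,\qquad z_i=x_{i,+}-x_{i,-}.
\]
Thus $e_i$ is the excess of player $i$ over her target, and $z_i$ is her bet.

\begin{game}[Betting Game $\calG^*$]
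Let $T_i=\sum_{j\ne i}t_j$. The payoffs of player $i\in[n]$ are
\begin{align*}
\pay_i^*(0,\kk)=\pay_i^*(1,\kk)&=(1-t_i)(k_+-k_-),\\
\pay_i^*(\pm,\kk)&=-t_i(k_+-k_-)\mp(k_0+k_1-T_i).
\end{align*}
\end{game}

The expectations of $k_+-k_-$ and of $k_0+k_1-T_i$ are $\sum_{j\ne i}z_j$ and
$\sum_{j\ne i}e_j$. So the expected payoff of player $i$ is
\begin{equation}\label{eq:base}
u_i^*(\calX)=e_i\sum_{j\ne i}z_j-z_i\sum_{j\ne i}e_j .
\end{equation}
(If all the targets were $1/3$, every pair of players would be playing
rock--paper--scissors, with one of the three moves duplicated.)

\begin{lemma}\label{lem:base}
Every $\eta$-approximate Nash equilibrium of $\calG^*$ satisfies $\sum_i|e_i|\le6n\eta$.
\end{lemma}

\begin{proof}
Let $S=\sum_je_j$. Player $i$ can play $0$ with probability $t_i$, and put the remaining
probability on whichever of $+$ and $-$ is opposite in sign to $S-e_i$. By \eqref{eq:base}
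she then earns $(1-t_i)|S-e_i|$. Hence
\[
\tfrac12|S-e_i|\le u_i^*(\calX)+\eta .
\]
Also by \eqref{eq:base}, $\sum_iu_i^*(\calX)=0$. Summing over $i$ gives
$D:=\sum_i|S-e_i|\le2n\eta$. Finally, $(n-1)S=\sum_i(S-e_i)$, so $|S|\le D/(n-1)$ and
$\sum_i|e_i|\le n|S|+D\le3D$.
\end{proof}

\section{Reduction from Polymatrix Games to Anonymous Games}\label{sec:red}

We now prove that $(\alpha,c)$-\anonymous\ is PPAD-hard. Let $\bA$ be a polymatrix game with
$n$ players.

\subsection{Overview of the Reduction}

In $\calG^*$ nobody cares how $a_i$ is divided between $0$ and $1$. We will represent $y_i$
by $x_{i,1}/a_i$, and pay player $i$ a tiny bonus for strategy $1$ whose expectation is
nearly proportional to $g_i(\yy)$. The bonus has to be a function of the histogram. The
following lemma, proved in Section~\ref{sec:est}, supplies one.

\begin{lemma}[Estimation Lemma]\label{lem:est}
For distinct $i,j\in[n]$, one can compute in time polynomial in $n$ a function
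$B_{i,j}:K\to\mathbb{Q}$ with $|B_{i,j}|\le n(2n)^{n-1}$ such that
\[
\E_{\calX,i}\big[B_{i,j}(\kk)\big]=x_{j,1}/t_j
\]
for every profile $\calX$ in which $a_m=t_m$ for all $m\in[n]$.
\end{lemma}

\subsection{Construction of the Game $\calG_\bA$}

There is a single parameter, $M=(2n)^{2n}$. Note that $M\ge16n^4\ge128n$.

\begin{game}[The Game $\calG_\bA$]
For each $i\in[n]$, let
\[
H_i(\kk)=A_{i,0}+\sum_{j\ne i}A_{i,j}\,B_{i,j}(\kk).
\]
The game $\calG_\bA$ is obtained from $\calG^*$ by adding $M^{-4}H_i(\kk)$ to
$\pay_i^*(1,\kk)$, for all $i\in[n]$ and $\kk\in K$.
\end{game}

This takes polynomial time, and $|H_i|\le2n\cdot n(2n)^{n-1}\le M$. With
$h_i(\calX)=\E_{\calX,i}[H_i(\kk)]$, the expected payoffs in $\calG_\bA$ are
\begin{equation}\label{eq:perturbed}
u_i(\calX)=u_i^*(\calX)+M^{-4}\,x_{i,1}\,h_i(\calX).
\end{equation}

\subsection{Correctness of the Reduction}

\begin{lemma}\label{lem:correct}
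Let $\calX$ be an $M^{-8}$-approximate Nash equilibrium of $\calG_\bA$. Then every $a_i$ is
positive, and $y_i=x_{i,1}/a_i$ defines a $(1/M)$-approximate Nash equilibrium of $\bA$.
\end{lemma}

\begin{proof}
The payoffs of $\calG_\bA$ and $\calG^*$ differ by at most $M^{-3}$, so $\calX$ is a
$3M^{-3}$-approximate equilibrium of $\calG^*$. By Lemma~\ref{lem:base},
\[
\sum_j|e_j|\le 18nM^{-3}\le\frac1{4n}.
\]
In particular $1/(4n)\le a_j<1$ for every $j$.

Form $\calX'$ from $\calX$ by rescaling each player $j$'s probabilities on $\{0,1\}$ to have
sum $t_j$, and those on $\{+,-\}$ to have sum $1-t_j$. Then $x'_{j,1}/t_j=y_j$, so
Lemma~\ref{lem:est} gives $h_i(\calX')=g_i(\yy)$. Since
$\frac12\|\xx_j-\xx_j'\|_1=|e_j|$, Fact~\ref{fact:tv} gives
\begin{equation}\label{eq:close}
|h_i(\calX)-g_i(\yy)|\le2M\sum_j|e_j|\le36nM^{-2}.
\end{equation}

Now fix $i\in[n]$ and $w\in[0,1]$. Let player $i$ deviate from $\calX$ by replacing
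$(x_{i,0},x_{i,1})$ with $(a_i(1-w),a_iw)$. This changes neither $u_i^*$ nor $h_i$, so by
\eqref{eq:perturbed} her gain is $M^{-4}a_i(w-y_i)h_i(\calX)$. The gain is at most
$M^{-8}$, whence $(w-y_i)h_i(\calX)\le4nM^{-4}$. Together with \eqref{eq:close},
\[
(w-y_i)\,g_i(\yy)\le4nM^{-4}+36nM^{-2}\le1/M,
\]
which is condition \eqref{eq:poly}.
\end{proof}

\subsection{Proof of the Hardness Part of Theorem \ref{thm:main}}

It remains to adjust the range of the payoffs, the exponent and the number of strategies.
The padding is as in \cite{CDO}.

\paragraph{Payoffs.}
All payoffs of $\calG_\bA$ lie in $[-2n,2n]$. Add $2n$ and divide by $4n$ to get a game
$\calG$ with payoffs in $[0,1]$. We have $4n\cdot2^{-18n^2}\le4nM^{-9}\le M^{-8}$ and
$1/M\le1/20$. By Lemma~\ref{lem:correct}, any $2^{-18n^2}$-approximate equilibrium of $\calG$
therefore yields a $(1/20)$-approximate equilibrium of $\bA$.

\paragraph{The exponent.}
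Fix a positive integer $d$ with $2^{dc-2}\ge d+20$, and let $N=n^d$ and
$\epsilon=2^{-N^c}$. Then $N^c\ge(d+20)n^2$ and $2N+1\le2^{(d+2)n^2}$, so
$(2N+1)\epsilon\le2^{-18n^2}$.

Add $N-n$ dummy players to $\calG$, who receive $1$ for playing $0$ and nothing otherwise.
An original player subtracts $N-n$ from $k_0$ and then uses her old payoff table, receiving
$0$ if the count has become negative. In an $\epsilon$-approximate equilibrium of this
$N$-player game, each dummy plays $0$ with probability at least $1-\epsilon$. By
Fact~\ref{fact:tv}, moving all dummies to $0$ changes an original player's expected payoff
from any strategy by at most $N\epsilon$. So the original players form a
$(2N+1)\epsilon$-approximate equilibrium of $\calG$.

\paragraph{The number of strategies.}
Add $\alpha-4$ copies of strategy $0$, which all payoff functions treat as $0$. Merging the
copies turns an $\epsilon$-approximate equilibrium of the new game into one of the old game.

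\medskip
Since $\alpha$ and $d$ are constants, the final game is built in polynomial time. By
Theorem~\ref{thm:poly}, $(\alpha,c)$-\anonymous\ is PPAD-hard. \qed

\section{Proof of the Estimation Lemma}\label{sec:est}

The identity below is the first-order root evaluation of Liu \cite{Liu}, written in
homogeneous form. Fix $i\ne j$. All indices $\ell$ and $m$ range over $[n]\setminus\{i\}$.
Consider
\[
R(\calX)=\sum_{\ell}x_{\ell,1}\prod_{m\ne\ell}(a_m-t_j).
\]
Suppose first that $\calX$ is pure, and that the opponents of $i$ have histogram $\kk$.
Only the $k_1$ players who play $1$ contribute to the sum, and they all contribute the same
amount. So $R(\calX)$ equals
\[
r(\kk)=k_1\,(1-t_j)^{k_0+k_1-1}\,(-t_j)^{k_++k_-}.
\]
Since $R$ is affine in each player's mixed strategy, it follows that
$R(\calX)=\E_{\calX,i}[r(\kk)]$ for every mixed $\calX$.

If $a_m=t_m$ for all $m$, then every term of $R$ with $\ell\ne j$ contains the factor
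$a_j-t_j=0$. What is left is $R(\calX)=x_{j,1}\prod_{m\ne j}(t_m-t_j)$. We may therefore take
\[
B_{i,j}(\kk)=\frac{r(\kk)}{t_j\prod_{m\ne j}(t_m-t_j)}.
\]
The numerator has absolute value at most $n$. The denominator has $n-1$ factors, each of
absolute value at least $1/(2n)$. This gives the stated bound, and the formula can be
evaluated on all of $K$ in polynomial time. \qed

\section{Membership in PPAD}\label{sec:mem}

As in \cite{CDO}, we apply a general result of Etessami and Yannakakis to Nash's map.
We need the following special case.

\begin{theorem}[{\cite[Proposition 2.2]{EY}}]\label{thm:EY}
Suppose that each instance $I$ specifies a map $F_I$ from a polytope to itself, where the
polytope is given by rational inequalities computable in polynomial time. Suppose that $F_I$
takes rational points to rational points, can be evaluated on them in polynomial time, and
has Lipschitz constant at most $2^{\mathrm{poly}(|I|)}$. Then the following problem is in
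PPAD: given $I$ and a rational $\rho>0$ in binary, find a rational point $x$ of the polytope
with $\|F_I(x)-x\|_\infty\le\rho$.
\end{theorem}

Fix $\alpha$ and $c$, and take an anonymous game with payoffs in $[0,1]$. Nash's map
\cite{Nash} on the polytope of mixed profiles is
\[
F_{i,b}(\calX)=\frac{x_{i,b}+d_{i,b}^+}{1+G_i},\qquad\text{where }\
d_{i,b}=u_i(b,\calX)-u_i(\calX),\quad d^+_{i,b}=\max(0,d_{i,b}),\quad G_i=\sum_bd_{i,b}^+ .
\]
The probability that player $i$ faces $\kk$ is the coefficient of $\prod_bv_b^{k_b}$ in the
polynomial $\prod_{j\ne i}\sum_bx_{j,b}v_b$, which has $\alpha$ variables and degree $n-1$.
Multiplying it out one factor at a time, we can evaluate $F$ in polynomial time.

By Fact~\ref{fact:tv}, passing from $\calX$ to $\calX'$ changes each $d^+_{i,b}$ by at most
$\|\calX-\calX'\|_1$. Moreover, $|p/q-p'/q'|\le|p-p'|+|q-q'|$ whenever $q,q'\ge1$ and
$0\le p'\le q'$. Hence $\|F(\calX)-F(\calX')\|_\infty\le(\alpha+2)\|\calX-\calX'\|_1$, and
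Theorem~\ref{thm:EY} applies.

Suppose that $\|F(\calX)-\calX\|_\infty\le\rho$. We use the usual calculation from the proof
of Nash's theorem. Multiply the identity
$d_{i,b}^+-G_ix_{i,b}=(1+G_i)(F_{i,b}(\calX)-x_{i,b})$ by $d_{i,b}$ and sum over $b$.
Since $\sum_bx_{i,b}d_{i,b}=0$ and $|d_{i,b}|\le1$, we get
\[
\sum_b(d_{i,b}^+)^2=(1+G_i)\sum_bd_{i,b}\big(F_{i,b}(\calX)-x_{i,b}\big)
\le\alpha(\alpha+1)\rho .
\]
For $\rho=4^{-n^{\lceil c\rceil}}/(\alpha(\alpha+1))$, which has polynomially many bits,
every $d_{i,b}$ is thus at most $2^{-n^c}$. So $(\alpha,c)$-\anonymous\ is in PPAD, and
Theorem~\ref{thm:main} is proved. \qed

\section{Open Problems}\label{sec:open}

A player in our reduction has three degrees of freedom: her target probability, her bet and
her value. This is why we use four strategies. With two strategies, one number has to do all
three jobs. Is there a proof of Liu's two-strategy theorem as short as the one above?
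A second question, left open in \cite{Liu}, is whether computing an exact equilibrium of a
two-strategy anonymous game is FIXP-hard.

\end{document}
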